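\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tCb}{\tilde{\mathcal{C}}^{b}}
\newcommand{\Gr}{\mathrm{Gr}^{+}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Open-closed cobordisms in an ambient manifold with D-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hanbury's open-closed cobordism category when the strings are embedded in a given manifold $M$ and their endpoints are confined to given submanifolds. We determine its classifying space for every $M$ of dimension at least two, every arrangement of submanifolds and every background pair. The main tools are a scanning theorem for manifolds with free boundary and a surgery that works in codimension one.
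\end{abstract}

\tableofcontents

\section{Introduction}

A string moving in a manifold $M$ traces out a surface in $M\times\R$. The history of finitely many strings between two instants is thus a cobordism in $M\times[0,b]$, and such histories are the morphisms of a category. When some of the strings are open, the cobordism has a free boundary, traced out by their endpoints. In string theory these endpoints are confined to submanifolds of $M$, the D-branes.

For closed strings the classifying space of this category is known. Galatius, Madsen, Tillmann and Weiss \cite{GMTW} treated $M=\R^\infty$, where the answer for oriented surfaces is the infinite loop space $\Omega^{\infty-1}MTSO(2)$. Randal-Williams \cite{RW} then treated embedded cobordisms in an arbitrary $M$, where the answer is a space of sections of a bundle of Thom spaces.

Open strings were studied by Baas, Cohen and Ram\'irez \cite{BCR}, by Genauer \cite{Gen} and by Hanbury \cite{Han}. These authors work with abstract manifolds or, equivalently, in $\R^\infty$, and the background and branes enter only through labels or a map to a pair of spaces $(X,N)$. Genauer identified the classifying space of the full category; see also \cite{Stm}. Hanbury considered a modification $\tCb_{X,N}$, in which every component of a cobordism has outgoing boundary and every object carries a pairing of its endpoints. Her main theorem asserts that
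\begin{equation}\label{hanbury}
\Omega B\tCb_{X,N}\simeq\Omega^\infty(MTSO(2)\wedge X_+)\times Q((BS^1\times N)_+)
\end{equation}
when $X$ is simply-connected and $N$ is discrete.

Here we replace $\R^\infty$ by an arbitrary manifold $M$, and we require the endpoints to lie on actual submanifolds of $M$. The morphism spaces are then spaces of possibly knotted surfaces, and there is no infinite loop structure. The methods of \cite{Han} do not apply, and we make no use of mapping class groups.

\bigskip
\noindent\textit{Summary of results:}
Fix a manifold $M$ of dimension $m$, a pair of spaces $(X,N)$ and, for each path-component $\lambda$ of $N$, a submanifold $Y_\lambda\subseteq M$, called a \emph{brane}. The branes may have any dimensions and may intersect in any way.

Let $\C_{X,N}(M)$ be the category of oriented $d$-dimensional open-closed cobordisms embedded in $M\times[0,b]$ and mapping to $(X,N)$, where free boundary that maps to $\lambda$ must lie over $Y_\lambda$. Let $\C^b_{X,N}(M)$ be its positive boundary subcategory and $\tCb_{X,N}(M)$ the modification as in \cite{Han}. Hanbury's category is the case $d=2$, $M=Y_\lambda=\R^\infty$.

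We compare these categories with a space $\Gamma_{X,N}(M)$ of compactly supported sections. A section assigns to $y\in M$ a labelled affine $d$-plane or half-plane in $T_yM\oplus\R$, or the empty set, and the edges of the half-planes must follow the branes. The definition is in section \ref{sections}. In sections \ref{scanning} and \ref{positive} we prove the following.

\begin{theorem}\label{first}
For $2\le d\le m$ there are weak homotopy equivalences
\[
B\C^b_{X,N}(M)\simeq B\C_{X,N}(M)\simeq\Gamma_{X,N}(M).
\]
\end{theorem}

Let $\D$ be the discrete category of oriented $(d-1)$-dimensional cobordisms modulo closed components. In sections \ref{fibre} and \ref{splitting} we determine the effect of Hanbury's modification.

\begin{theorem}\label{second}
Suppose that $2\le d\le m$ and that some brane has dimension at least $2d-3$. There is a weak homotopy equivalence
\[
B\tCb_{X,N}(M)\simeq B\C_{X,N}(M)\times\Omega B\D .
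\]
\end{theorem}

For $d=2$ the space $B\D$ was computed by Steinebrunner \cite{Stb}. In section \ref{pfmain} we combine his result with Theorems \ref{first} and \ref{second} to obtain our main theorem.

\begin{theorem}\label{main}
Let $d=2$, let $M$ have dimension at least $2$, and let $(X,N)$ and the branes be arbitrary.
\begin{enumerate}
\item[(i)] If some brane has positive dimension, there is a weak homotopy equivalence
\[
B\tCb_{X,N}(M)\simeq\Gamma_{X,N}(M)\times\Omega^{\infty-1}MTSO(2).
\]
\item[(ii)] Otherwise $B\tCb_{X,N}(M)$ is weakly equivalent to a disjoint union of path-components of $\Gamma_{X,N}(M)$. The component of an object with $r$ intervals occurs $r!$ times.
\end{enumerate}
\end{theorem}

The statement fails in general when $\dim M=1$. As an example, if $M=Y_\lambda=\R^m$ and $N=X\neq\emptyset$, the theorem says that
\[
\Omega B\tCb_{X,X}(\R^m)\simeq\Omega^\infty MTSO(2)\times\Omega^{m+1}\Sigma^{m+1}\big((\Gr_2(\R^{m+1})\times X)_+\big).
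\]
For unlabelled strings in the plane this is $\Omega^\infty MTSO(2)\times\Omega^3(S^3\vee S^5)$. So the whole Madsen--Weiss space is present already for surfaces in $\R^3$. It is produced by the pairings, and we make no claim about the stable homology of spaces of embedded surfaces.

Letting $m\to\infty$ recovers (\ref{hanbury}) when $N$ is a point. For larger discrete $N$ the limit differs from (\ref{hanbury}), because the pairings in \cite{Han} may join points with different labels. In section \ref{stable} we confirm this discrepancy by a direct calculation.

Several ideas come from earlier work. The second equivalence of Theorem \ref{first} is due to Randal-Williams \cite{RW} when $N=\emptyset$. He uses Gromov's $h$-principle, and we use a simple case of holonomic approximation \cite{EM}. For manifolds without free boundary, the first equivalence was proved in $\R^\infty$ in \cite{GMTW}, and in Euclidean spaces under a codimension hypothesis in \cite{GRW}. Our surgery is a version of theirs, arranged so as to work for hypersurfaces. The device of puncturing $M$ in section \ref{fibre} follows \cite{CRW}, and the use of configurations of discs in section \ref{splitting} follows \cite{RS}.

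\section{The category and its models}

\subsection{Definitions}\label{definitions}

All manifolds are smooth. The manifold $M$ and the branes have no boundary, and each brane is a non-empty closed subset of $M$. We fix a complete metric on $M$. Points of $M\times\R$ are written $(x,t)$, and $t$ is called the height.

A \emph{labelling} of a manifold $W$ is an orientation together with a continuous map $(W,\partial W)\to(X,N)$. A labelled submanifold of $M$ or $M\times\R$ satisfies the \emph{brane condition} if each boundary point with label in $\lambda$ lies over $Y_\lambda$. Its interior may meet the branes freely.

An object of $\C=\C_{X,N}(M)$ is a compact labelled $(d-1)$-dimensional submanifold $S\subseteq M$ satisfying the brane condition. A morphism $S\to S'$ is a number $b>0$ and a compact open-closed cobordism $F\subseteq M\times[0,b]$. It is labelled and satisfies the brane condition, with the free boundary $\partial_fF$ in the role of the boundary. Together with its labelling, it is the product with $S$ near height $0$ and with $S'$ near height $b$. Composition is by stacking. Identities are adjoined formally and omitted from nerves.

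As in \cite{GMTW,Han}, objects and morphisms are topologized as spaces of embeddings and labellings modulo diffeomorphisms. As usual, their weak homotopy types may be computed from smooth families of submanifolds with continuous labels. The subcategory $\C^b$ consists of the morphisms all of whose components meet the outgoing boundary.

The objects of $\D$ are closed oriented $(d-2)$-manifolds. Its morphisms are oriented cobordisms without closed components, up to diffeomorphism relative to the boundary. Closed components are discarded after composing. For $P$ in $\D$, let $R/P$ be the category of pairs $(S,l)$ with $S$ in $\C$ and $l\in\D(\partial S,P)$. A morphism $(S,l)\to(S',l')$ is a morphism $F:S\to S'$ such that $l'\circ[\partial_fF]=l$. The nerve of $R/P$ is topologized in each degree as a covering space of the nerve of $\C$. Define $R^b/P$ in the same way from $\C^b$, and following \cite{Han} put
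\[
\tCb_{X,N}(M)=R^b/\emptyset .
\]

\subsection{A space of sections}\label{sections}

Let $V$ be a Euclidean vector space. Let $T(V)$ consist of the empty set, the oriented affine $d$-planes in $V$ with a label in $X$, and the oriented affine $d$-dimensional half-planes with a label in $N$. We call the boundary of a half-plane its \emph{edge}.

For $L\in\Gr_d(V)$ and $v\in V$, write $v=v'+v''$ with $v'\in L$ and $v''\perp L$, and put
\[
H(L,v)=\{v''+p:\ p\in L,\ \langle p,v'\rangle\ge|v'|^2-1\}.
\]
This lists every plane ($v'=0$) and every half-plane ($v'\ne0$) exactly once. So
\[
T(V)=\{(L,v,\xi)\in\Gr_d(V)\times V\times X:\ v'=0\text{ or }\xi\in N\}\cup\{\emptyset\}.
\]
We use the subspace topology, with the sets $|v|>r$ as basic neighbourhoods of $\emptyset$. Up to weak equivalence, $T(V)$ is the homotopy pushout of
\begin{equation}\label{pushout}
\mathrm{Th}(\gamma^\perp)\wedge X_+\longleftarrow\mathrm{Th}(\gamma^\perp)\wedge N_+\longrightarrow S^V\wedge(\Gr_d(V)\times N)_+ ,
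\end{equation}
where $\gamma^\perp$ is the complement of the canonical bundle over $\Gr_d(V)$.

Put $V_y=T_yM\oplus\R$. Identify a tubular neighbourhood of $Y_\lambda$ with its normal bundle $\nu$ and choose a connection. At a point $y=(b,w)$ with $w\in\nu_b$ we then have $T_yM=T_bY_\lambda\oplus\nu_b$. The affine subspace
\[
V^\lambda_y=T_bY_\lambda\times\{-w\}\times\R\subseteq V_y
\]
is the brane as seen from $y$. Outside the tubular neighbourhood put $V_y^\lambda=\emptyset$.

Consider continuous sections $y\mapsto s(y)\in T(V_y)$ that are empty outside a compact set $C$ and satisfy the following condition: if $s(y)$ has label in $\lambda$ and has an edge at distance less than $\epsilon$ from the origin, then that edge lies in $V^\lambda_y$. We define $\Gamma=\Gamma_{X,N}(M)$ to be the homotopy direct limit of these spaces as $C$ exhausts $M$ and $\epsilon\to0$. If every brane is $M$ the condition is vacuous. If in addition $M=\R^m$, then $\Gamma\simeq\Omega^mT(\R^{m+1})$.

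\subsection{Long manifolds}\label{long}

We use sheaves on the category of manifolds, as in \cite[\S2.4]{MW}. A sheaf $\mathcal F$ has a realization $|\mathcal F|$, and homotopy classes of maps $K\to|\mathcal F|$ correspond to concordance classes in $\mathcal F(K)$. We call a map of sheaves an \emph{equivalence} if its realization is a weak homotopy equivalence. We need two standard facts.
\begin{enumerate}
\item[(A)] Let $\mathcal F\to\mathcal G$ be a map. Consider pairs consisting of a section of $\mathcal G$ over a closed disc $K$ and a lift to $\mathcal F$ near $\partial K$. If every such pair is concordant, as a pair, to one whose lift extends over $K$, then the map is an equivalence.
\item[(B)] Let $\mathcal F_\bullet\to\mathcal F$ be an augmented semi-simplicial sheaf. If, for every germ of a section of $\mathcal F$ at a point, the semi-simplicial set of germs of lifts is contractible, then the augmentation realizes to a weak homotopy equivalence.
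\end{enumerate}
Fact (A) says that the relative homotopy groups vanish. Fact (B) holds because stalkwise equivalences are generated by hypercovers \cite{DHI}, and hypercovers realize to weak equivalences \cite{DI}. We regard $\Gamma$ as the sheaf of continuous families of sections for which $C$ and $\epsilon$ are locally uniform.

A \emph{family} over $K$ in a manifold $U$ is a submanifold with boundary $W\subseteq K\times U$, closed as a subset, such that $W\to K$ and $\partial W\to K$ are submersions and the fibres $W_k$ have dimension $d$. Labellings of families are fibrewise oriented. Let $\psi(K)$ be the set of labelled families in $M\times\R$ that satisfy the brane condition and, locally in $K$, lie over a compact subset of $M$.

A level $a\in\R$ is \emph{regular} for $W_k$ if it is a regular value of the height on both $W_k$ and $\partial W_k$. This is an open condition on $(k,a)$. The level is \emph{good} if, in addition, $W_k\cap\{t\ge a\}$ has no compact component. Let $\psi^b\subseteq\psi$ consist of the families that have a constant good level locally in $K$.

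A \emph{$P$-closing} of $W$ assigns a morphism
\[
l_{k,a}\in\D(\partial W_k\cap\{t=a\},P)
\]
to each $k$ and each regular value $a$ of the height on $\partial W_k$. It must be locally constant in $(k,a)$, and satisfy $l_{k,a}=l_{k,a'}\circ[\partial W_k\cap\{a\le t\le a'\}]$ for $a<a'$. Note that this structure involves only $\partial W$. Let $\psi_P$ and $\psi^b_P$ be the sheaves of families in $\psi$ and $\psi^b$ equipped with a $P$-closing.

Families can be pulled back along \emph{vertical maps} $g(x,t)=(x,\phi(k,x,t))$ with $\partial\phi/\partial t>0$. This preserves the brane condition. Closings pull back as well. To define the new closing at $a$, take a regular level $a'$ above the graph of $\phi(k,-,a)$ over the support, and compose $l_{k,a'}$ with the part of $\partial W_k$ between the graph and $a'$.

If $\phi$ is independent of $x$, we may also allow it to be weakly increasing, provided that its critical values are regular for $W_k$. For such $\phi$, the level $a$ is good for the pullback whenever $\phi(a)$ is good for $W_k$, since a compact component above $a$ would come from one above $\phi(a)$.

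\begin{lemma}\label{model}
There are weak homotopy equivalences
\[
B\C\simeq|\psi|,\quad B\C^b\simeq|\psi^b|,\quad B(R/P)\simeq|\psi_P|,\quad B(R^b/P)\simeq|\psi^b_P|,
\]
natural in $P$ and compatible with the inclusions and forgetful maps.
\end{lemma}

\begin{proof}
(Following \cite{GMTW,RW}.) Let $\mathcal F$ be one of the four sheaves. Let $\mathcal F_q$ consist of a section of $\mathcal F$ and smooth functions $a_0<\dots<a_q$ on $K$ whose values are regular levels, or good levels in the positive boundary cases. A germ of a section has an interval of admissible constant levels, by Sard's theorem or by definition. So any finite set of germs of lifts lies in a cone, and (B) applies.

Let $\mathcal F'_q\subseteq\mathcal F_q$ be the subsheaf where the labelled manifold is a product near each $a_i$. Choose a weakly increasing $\phi$ that equals $a_i$ near $a_i$ and is the identity outside short intervals of regular levels. Pulling back along the linear homotopy from the identity to $\phi$ deforms $\mathcal F_q$ into $\mathcal F'_q$ and preserves the latter. By (A) the inclusion is an equivalence.

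Finally, cutting at the $a_i$ maps $\mathcal F'_\bullet$ to the nerve of the corresponding category. In each degree a homotopy inverse attaches infinite cylinders at both ends. The required homotopy pulls back along the map that is the identity on $[a_0,a_q]$ and has slope $1-s$ elsewhere, for $s\in[0,1]$, and then translates $a_0$ to $0$. All these pullbacks respect closings and the goodness of the $a_i$.
\end{proof}

\section{The homotopy type of the classifying space}

\subsection{A scanning argument}\label{scanning}

In this section any $0\le d\le m$ is allowed. Write $z=(k,y)$ for points of $K\times M$. A \emph{formal family} over $K$ is a germ, along the set of points $(z,(y,0))$, of a labelled family in $M\times\R$ parametrized by $K\times M$. It must satisfy the brane condition and, locally in $K$, be empty for $y$ outside a compact set. Thus it gives a piece of manifold $W_{k,y}$ near each $(y,0)$, but the pieces need not fit together. Formal families form a sheaf $\psi^*$, and setting $W_{k,y}=W_k$ defines a map $\psi\to\psi^*$.

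We use the following special case of holonomic approximation \cite{EM}.

\begin{lemma}\label{wiggle}
Let $M_0\subseteq M$ be open with compact closure and let $\epsilon>0$. There are a smooth function $u:M\to(-\epsilon,\epsilon)$, a number $\delta\in(0,\epsilon)$ and a smooth map
\[
\mu:\{(x,t):x\in M_0,\ |t-u(x)|<\delta\}\to M
\]
such that $\dist(\mu(x,t),x)<\epsilon$ and $\|d\mu\|<\epsilon$ everywhere.
\end{lemma}

\begin{proof}
First consider the real line, and put $u(x)=\frac\epsilon2\sin nx$. On the graph of $u$, let $\mu$ be the multiple of signed arc length from the origin that agrees with $x$ at the multiples of $2\pi/n$. Extend it to a thin neighbourhood, constantly along normal lines. A period of the graph has length at least $2\epsilon$, so both estimates hold for large $n$.

In general, embed $M$ in $\R^q$. We approximate the coordinates $x_1,\dots,x_q$ in turn by functions $\mu_j$ with small derivative. Suppose that $\mu_1,\dots,\mu_{j-1}$ are defined near the graph of $u$ over $\overline{M_0}$. Take a solution $(u',\mu')$ on the line with a much smaller value of $\epsilon$. Put $\mu_j(x,t)=\mu'(x_j,t-u(x))$, and replace $u$ by $u+u'(x_j)$. The new graph stays in the domain of the earlier functions, and $\mu_j-x_j$ and $d\mu_j$ are as small as we wish. At the end, compose $(\mu_1,\dots,\mu_q)$ with a tubular retraction onto $M$.
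\end{proof}

\begin{proposition}\label{formal}
The map $\psi\to\psi^*$ is an equivalence.
\end{proposition}

\begin{proof}
We verify (A). Let $W$ be a formal family over a disc $K$ that comes from $\psi$ near $\partial K$. Choose a representative defined for $\dist(x,y)<2\eta$ and $|t|<2\eta$. We may assume that it is empty for $y$ outside a compact set $C$, and that it agrees with the given section of $\psi$ near $\partial K$.

For fixed $k$, the $W_{k,y}$ assemble to a submanifold of $M\times(M\times\R)$. This submanifold and its boundary are transverse to the slices $y=\text{constant}$. By compactness there is an $\epsilon>0$ such that they are transverse to the graph of any map $\mu$, from an open subset of $M\times(-\eta,\eta)$ to $M$, with $\dist(\mu(x,t),x)<\eta$ and $\|d\mu\|<2\epsilon$. For such $\mu$, possibly depending on further parameters, the sets
\[
(\mu^*W)_k=\{(x,t):\ (x,t)\in W_{k,\mu(x,t)}\}
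\]
form a family. It inherits the map to $(X,N)$ and the brane condition. It also inherits an orientation, by scaling $d\mu$ to zero.

Decrease $\epsilon$ so that it is much smaller than $\eta$. Apply Lemma \ref{wiggle} with $M_0$ containing the closed $2\eta$-neighbourhood of $C$, and put $g(x,t)=(x,u(x)+\delta\tanh t)$. Then $W'=g^*\mu^*W$, extended by the empty set, lies in $\psi(K)$.

Pulling back along the linear homotopy from the identity to $g$ gives a concordance of pairs from $W$ to $g^*W$. Next, for $x$ near $y$, put
\[
\mu_{s,y}(x,t)=\exp_y\big(s\exp_y^{-1}\mu(x,t)\big),\qquad s\in[0,1].
\]
If $\epsilon$ is small enough, these maps have derivative of norm less than $2\epsilon$. So $g^*\mu_{s,y}^*W$ is a concordance of formal families from $g^*W$ to $W'$. It is constant near $\partial K$, where $W_{k,y}$ does not depend on $y$.
\end{proof}

\begin{proposition}\label{linear}
There is a chain of equivalences between $\psi^*$ and $\Gamma$.
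\end{proposition}

\begin{proof}
Let $\Phi(K)$ be the set of labelled families $W_z\subseteq V_y$ over $K\times M$, compactly supported as before, such that near the zero section the boundary points with label in $\lambda$ lie in $V_y^\lambda$. For such a family, let $Z_\lambda\subseteq K\times Y_\lambda$ be the set of $z$ for which the origin is a boundary point of $W_z$ with label in $\lambda$. For a formal family define $Z_\lambda$ likewise, using $(y,0)$ as the origin. These closed sets are disjoint and locally finite in number. Let $Z$ be their union. In both cases the condition on the branes concerns only a neighbourhood of $Z$.

\emph{Step 1: charts.} Consider germs along the diagonal of smooth families of charts $c_z:(M,y)\to(T_yM,0)$ with derivative the identity at $y$. They can be combined by partitions of unity. For $y=(b,w)$ near $Y_\lambda$ there is the chart
\[
c^\lambda_y(b',w')=(\exp_b^{-1}b',\ \tau w'-w),
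\]
where $\tau$ is parallel transport along the short geodesic in $Y_\lambda$. It identifies $Y_\lambda\times\R$ with $V_y^\lambda$.

Let $\Phi'$ be the sheaf of pairs $(W,c)$ with $W$ in $\Phi$ and $c=c^\lambda$ near each $Z_\lambda$. Forgetting $c$, and pulling back along $c$, give maps $\Phi\leftarrow\Phi'\to\psi^*$. Both satisfy (A) without any deformation. Indeed, since the $Z_\lambda$ are disjoint, charts given near $\partial K$ extend over $K$. A germ along the zero section extends to all of $V_y$ by pulling back along radial self-embeddings with image in the domain of a representative. These can be taken to be the identity near the zero section and for $k$ near $\partial K$.

\emph{Step 2: linearization.} Call $W_z$ \emph{linear} if it is empty, or is a plane or half-plane with constant label. Let $\mathcal T\subseteq\Phi$ be the subsheaf of families with linear fibres. We verify (A) for this inclusion.

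Let $\sigma(z)\in V_y$ be a smooth section over an open set $U\subseteq K\times M$, lying wholly in $\partial W$, in $W\setminus\partial W$, or outside $W$. Let $r:K\times M\to[0,1]$ be smooth, with $1-r$ supported in $U$. The \emph{dilation} of $W$ about $\sigma$ has fibres
\[
\{p\in V_y:\ \sigma+r(p-\sigma)\in W_z\}
\]
with the pulled back labels. Where $r=0$, we read this as the tangent half-plane at $\sigma$, the tangent plane at $\sigma$, or the empty set, respectively. This is a family, because after this substitution local defining functions that vanish along $\sigma$ are smoothly divisible by $r$. Deforming $r$ to $1$ gives a concordance to $W$, and linear fibres stay linear throughout. We dilate three times.
\begin{enumerate}
\item[(a)] Near $Z$, let $\sigma(z)$ be the point of $\partial W_z$ nearest to the origin. Take $r=0$ on a smaller open neighbourhood $U_1$ of $Z$. The family becomes linear on $U_1$.
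\item[(b)] Let $Z_0=\{z:0\in W_z\}$ for the new family. Near the compact set $Z_0\setminus U_1$, and away from $Z$, let $\sigma(z)$ be the point of $W_z$ nearest to the origin. It is an interior point. Take $r=0$ near $Z_0\setminus U_1$. The family becomes linear on an open neighbourhood $U_2$ of $Z_0$.
\item[(c)] On the complement of $Z_0$ take $\sigma=0$, with $r=0$ outside $U_2$. The family becomes linear everywhere.
\end{enumerate}
In each case the new origin corresponds to the old point $(1-r)\sigma$. By the minimality of $\sigma$, none of the steps changes $Z$, and step (b) does not change $Z_0$. Only step (a) alters the family near $Z$. Near $Z_\lambda$ it is a dilation about a point of $V^\lambda_y$, which preserves $V_y^\lambda$. So the concordances lie in $\Phi$.

\emph{Step 3: smoothing.} There is an inclusion $\mathcal T\to\Gamma$. A section $(L,v,\xi)$ lies in $\mathcal T$ exactly when $(L,v'')$ is smooth where it is defined and $v'$ is smooth where it is non-zero. Near $Z_\lambda$, a section in $\Gamma$ takes values in the smooth bundle of half-planes with edge in $V_y^\lambda$, and we first smooth it within that bundle. Elsewhere we smooth $(L,v'')$ and then $v'$, keeping the zero set of $v'$ and the labels fixed. If the approximations are fine enough, no further edges pass through the origin. Nothing need be changed near $\partial K$, so (A) holds.
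\end{proof}

We will need an explicit form of this equivalence when $M=Y_\lambda=\R^q$. Let $\Gamma^g$ be the sheaf of germs of sections $(L,v,\xi)$ along their zero sets $\{v=0\}$, these sets being closed and compactly supported. The map $\Gamma\to\Gamma^g$ satisfies (A), because a germ can be extended by dividing $v$ by a cutoff function. For $(y,0)$ close to $W_k$, let $w$ be the nearest point of $W_k$. Recording $T_wW_k$, the vector $v=w-(y,0)$ and the label of $w$ defines the \emph{nearest point map} $\psi\to\Gamma^g$. Here $v'\ne0$ only if $w$ is a boundary point, as required.

\begin{corollary}\label{nearest}
For $M=Y_\lambda=\R^q$ the nearest point map is an equivalence.
\end{corollary}

\begin{proof}
Using the standard charts, the same rule is defined on $\psi^*$, $\Phi$ and $\mathcal T$. On $\mathcal T$ it is the equivalence $\mathcal T\to\Gamma\to\Gamma^g$, modified by the self-map $v'\mapsto\max(0,1-|v'|^{-2})\,v'$ of $T(V)$. This self-map is linearly homotopic to the identity.
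\end{proof}

\subsection{The positive boundary condition}\label{positive}

From now on $2\le d\le m$. The proof of the next theorem is given in the Appendix.

\begin{theorem}\label{surgery}
The inclusions $\psi^b\to\psi$ and $\psi^b_P\to\psi_P$ are equivalences.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{first}]
Combine Lemma \ref{model}, Theorem \ref{surgery} and Propositions \ref{formal} and \ref{linear}.
\end{proof}

\subsection{A fibre sequence}\label{fibre}

In this section $Y=Y_\lambda$ is a brane of dimension $p\ge2d-3$. We show that the hypothesis of Quillen's Theorem B holds for the categories $R/P$. The argument inserts an extra manifold along $Y$, so we must first make room for it.

For a finite set $J\subseteq Y$, let $\psi_P^J\subseteq\psi_P$ be the subsheaf of families that, locally in $K$, miss $O\times\R$ for some neighbourhood $O$ of $J$ in $M$. Let $\psi_P^\circ$ consist of the families that lie locally in $\psi_P^{\{y\}}$ for some $y\in Y$.

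\begin{lemma}\label{room}
The inclusion $\psi_P^\circ\to\psi_P$ is an equivalence.
\end{lemma}

\begin{proof}
Let $W\in\psi_P(K)$ lie in $\psi^\circ_P$ near $\partial K$. We first arrange that no $W_k$ contains $Y\times\R$. For reasons of dimension this is automatic unless $d=2$ and $p=1$.

In that case the offending $k$ form a compact set $K'$ disjoint from $\partial K$, and for these $k$ the surface $Y\times\R$ is open in the interior of $W_k$. Choose $r>\dim K$ points $z_i\in Y\times\R$, and vector fields supported in small disjoint balls about them, not tangent to $Y\times\R$ at $z_i$. Let $\rho\ge0$ be positive on $K'$ and supported close to it. Flow $W_k$ along the $i$th field for time $\rho(k)c_i$, where $c\in\R^r$ is small. This does not move $\partial W$. Near $z_i$ the surface $W_k$ is a graph over $Y\times\R$. So, where $\rho(k)>0$, the new surface can contain all the $z_i$ only if $c$ equals a certain smooth function of $k$. Almost every $c$ avoids the values of this function.

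Now $K$ is covered by the interiors of finitely many compact sets $K_i$, with points $(y_i,t_i)\in Y\times\R$ that lie on no $W_k$ for $k\in K_i$. Since $p>0$ we may take the $y_i$ distinct. Choose disjoint neighbourhoods $O_i$ of the $y_i$ in $M$, and $\epsilon>0$, such that $W_k$ misses $O_i\times[t_i-\epsilon,t_i+\epsilon]$ for $k\in K_i$. Let $\beta_i:M\to[0,1]$ be supported in $O_i$ and equal to $1$ near $y_i$. Put
\[
\phi(x,t)=\Big(1-\sum_i\beta_i(x)\Big)t+\sum_i\beta_i(x)(t_i+\epsilon\tanh t).
\]
The pullback of $W$ along this vertical map lies in $\psi_P^{\{y_i\}}$ over $K_i$. Vertical maps preserve $\psi^\circ_P$, so the linear homotopy from the identity verifies (A).
\end{proof}

\begin{proposition}\label{invert}
Every morphism $P\to P'$ in $\D$ induces an equivalence $\psi_P\to\psi_{P'}$.
\end{proposition}

\begin{proof}
If $P$ is not a boundary, both sheaves are empty. Otherwise, by precomposing with a morphism $\emptyset\to P$, we see that it suffices to treat morphisms $A:\emptyset\to P$. By Lemma \ref{room} and (B), the space $|\psi_P|$ is naturally equivalent to the realization of
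\[
[q]\mapsto\coprod_{y_0,\dots,y_q\in Y}|\psi_P^{\{y_0,\dots,y_q\}}| .
\]
So it is enough to show that $A_*:\psi^J_\emptyset\to\psi^J_P$ is an equivalence for $J\ne\emptyset$.

Let $\bar A:P\to\emptyset$ be the reverse of $A$. Closed components are discarded in $\D$, so $\bar A\circ A$ is the identity. We will show that every $(W,l)\in\psi_P^J(K)$ with $K$ compact is concordant to $(W,A\circ\bar A\circ l)$. Then $\bar A_*$ is injective on $\pi_0$ and on all homotopy groups. Since $\bar A_*A_*$ is the identity, the proposition follows.

The $(d-1)$-manifold $A$ has no closed components, so it embeds in $\R^{2d-3}$: immerse it by Whitney's theorem, make the immersion injective on a spine of dimension at most $d-2$, and shrink $A$ towards the spine. Thus we may place $A$ and a disjoint mirror image $\bar A$ in $\R^p$. There are two $d$-manifolds $U_1,U_2\subseteq\R^p\times\R$ that are empty for $t\ll0$ and equal to $(\bar A\sqcup A)\times[0,\infty)$ for $t\ge0$:
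\begin{itemize}
\item $U_1$ is $A\times\R$ bent into the shape of a U. Below height $0$ its boundary is a cylinder joining $\bar P$ to $P$.
\item $U_2$ consists of $\{(x,t)\in A\times\R:h(x)\ge\kappa(t)\}$ and its mirror image. Here $h\ge0$ is a defining function for $\partial A$, and $\kappa$ is smooth and unbounded, vanishes for $t\ge0$, and has negative derivative for $t<0$. Below height $0$ its boundary is $\bar A\sqcup A$.
\end{itemize}
The family $W$ misses $O\times\R$ for a neighbourhood $O$ of $J$. Identify $\R^p$ with an open subset of $(Y\cap O)\setminus J$ and give the $U_i$ a constant label in $\lambda$. They then satisfy the brane condition and are disjoint from $W$.

Let $U_i+\tau$ denote the vertical translate, and consider $W\sqcup(U_i+\tau)$. At a level $a\ge\tau$ its boundary is $(\partial W_k\cap\{t=a\})\sqcup\bar P\sqcup P$. Define a closing there by applying $l_{k,a}$, gluing its outgoing end to $\bar P$, and taking the last copy of $P$ as the output. This determines the closing at all lower levels. At levels below the whole of $U_i+\tau$, it is $l$ when $i=1$ and $A\circ\bar A\circ l$ when $i=2$.

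Letting $\tau$ run from $+\infty$ to $-\infty$ gives two concordances. They start at $(W,l)$ and at $(W,A\circ\bar A\circ l)$. Both end at $W\sqcup((\bar A\sqcup A)\times\R)$, with the same closing.
\end{proof}

Let $E=\mathrm{hocolim}_{P\in\D}\,B(R/P)$. The forgetful map $E\to B\C$ is a weak homotopy equivalence. Indeed, in each simplicial degree it is a bundle whose fibre over $S_0\to\dots\to S_q$ is the contractible space $B(\partial S_q/\D)$.

\begin{corollary}\label{theoremB}
There is a homotopy fibre sequence $B\tCb_{X,N}(M)\to E\to B\D$ over the object $\emptyset$.
\end{corollary}

\begin{proof}
If a diagram of spaces sends all morphisms to weak equivalences, then its values are the homotopy fibres of the projection from its homotopy colimit to the classifying space of the indexing category \cite[\S1]{Q}. This applies here by Lemma \ref{model} and Proposition \ref{invert}. By Theorem \ref{surgery}, $B(R^b/\emptyset)\simeq B(R/\emptyset)$.
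\end{proof}

\subsection{Splitting the fibre sequence}\label{splitting}

\begin{proposition}\label{null}
The projection $E\to B\D$ is homotopic to the constant map at $\emptyset$.
\end{proposition}

\begin{proof}
Embed $M$ in some $\R^q$, and forget the branes and the maps to $X$. This gives a map of homotopy colimits over $B\D$, so we may assume that $M=Y=\R^q$ and $X=N=\ast$. The projection is constant on $B(R/\emptyset)\subseteq E$. It therefore suffices to show that $|\psi_\emptyset|\to|\psi|$ has a right homotopy inverse.

Put $G=\Gr_d(\R^{q+1})$, so that $T(\R^{q+1})=S^{q+1}\wedge G_+$. Let $\chi_0$ be the sheaf of families of discrete subsets of $\R^q\times\R$, supported as for $\psi$, with smooth labels in $G$. Its nearest point map takes values in the same sheaf $\Gamma^g$ as that of $\psi$, and it is an equivalence. This is Segal's theorem \cite{Seg}. It also follows from Corollary \ref{nearest} for positively oriented $0$-manifolds with background space $G$, after smoothing the labels.

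Let $\chi$ be the sheaf in which each point also has a radius in $(0,1]$, varying smoothly, such that the resulting closed balls are disjoint. Radii form a non-empty convex set of choices, so $\chi\to\chi_0$ is an equivalence. Replacing each ball by the flat $d$-disc through its centre in the direction of its label defines $\chi\to\psi$. Shrinking these discs to their centres gives a homotopy between
\[
\chi\to\psi\to\Gamma^g\qquad\text{and}\qquad\chi\to\chi_0\to\Gamma^g .
\]
By Corollary \ref{nearest}, $\chi\to\psi$ is an equivalence.

A family of discs has a canonical $\emptyset$-closing: at level $a$, take the parts above $a$ of the boundary spheres that meet that level. So $\chi\to\psi$ factors through $\psi_\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Corollary \ref{theoremB} and Proposition \ref{null}, the space $B\tCb_{X,N}(M)$ is the homotopy fibre of a null-homotopic map $E\to B\D$. It is therefore equivalent to $E\times\Omega B\D$, and $E\simeq B\C$.
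\end{proof}

\subsection{Proof of the main theorem}\label{pfmain}

For $d=2$, the category $\D$ is the one denoted $h\C_1^{\mathrm{red}}$ by Steinebrunner.

\begin{theorem}[\cite{Stb}]\label{stb}
For $d=2$ there is a weak homotopy equivalence $B\D\simeq\Omega^{\infty-2}MTSO(2)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $2d-3=1$, part (i) follows from Theorems \ref{first}, \ref{second} and \ref{stb}.

In case (ii) all branes are discrete, so every free boundary consists of vertical segments. The oriented subset $\partial S\subseteq M$ is then constant on each path-component of $B\C^b$. Over that component $B\tCb\to B\C^b$ is the trivial covering with fibre $\D(\partial S,\emptyset)$. This set has $r!$ elements if $S$ has $r$ intervals. Now apply Theorem \ref{first}.
\end{proof}

To see that the hypothesis $\dim M\ge2$ is needed, take $M=Y=S^1$, $X=\{0,1\}$ and $N=\{0\}$. The whole circle with label $1$ is involved in no morphisms except cylinders, so it lies in a contractible component of $B\tCb$. But every component of the right-hand side of (i) has a fundamental group containing $\pi_0MTSO(2)=\mathbb Z$.

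\subsection{Comparison with Hanbury's theorem}\label{stable}

Take $d=2$, $M=Y_\lambda=\R^q$ and $N\neq\emptyset$. The nearest point map, the fibre sequence and the map from $\chi$ are compatible with increasing $q$. In the limit we obtain
\begin{equation}\label{limit}
\Omega B\tCb_{X,N}\simeq\Omega^\infty\mathbf T\times\Omega^\infty MTSO(2),
\end{equation}
where, by (\ref{pushout}), $\mathbf T$ is the homotopy pushout of
\[
MTSO(2)\wedge X_+\longleftarrow MTSO(2)\wedge N_+\longrightarrow\Sigma^\infty(BS^1\times N)_+ .
\]
The first factor is the loop space of the classifying space of the unmodified category, as in \cite{Gen}. If $N$ is a point, then $\mathbf T\simeq(MTSO(2)\wedge X)\vee\Sigma^\infty BS^1_+$, and (\ref{limit}) becomes (\ref{hanbury}).

If $X$ is contractible and $N$ is finite, then $\pi_0\mathbf T$ has rank one by the Mayer--Vietoris sequence. So $\pi_1B\tCb_{X,N}$ has rank $2$, whereas (\ref{hanbury}) gives rank $1+|N|$. The group completion argument of \cite{Han} uses morphisms to the circle from every object in its path-component. There are none from an object whose pairing joins two points with different labels.

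Here is a check that is independent of our theorems. Formula (\ref{hanbury}) is derived in \cite{Han} from the assertion that the full subcategory $\C^{b,c}\subseteq\tCb_{X,N}$ of closed objects gives an equivalence on $\Omega B$. We show that the inclusion is not injective on $H_1$ if the discrete space $N$ has distinct points $n,n'$.

Let $S$ be two intervals with constant label $n$, and let $l_1,l_2$ be the two pairings of its endpoints. Let $c_1,c_2:\emptyset\to S$ be two discs and one strip, with free boundaries $l_1,l_2$. Let $e_j:S\to S^1$ be connected, with label $n$ and free boundary exactly $l_j$. The composite $e_jc_i$ has two windows (closed free boundary components) if $i=j$, and one otherwise. Hence counting windows labelled $n$ gives the value $2$ on the cycle
\[
\zeta=\sum_{i,j}(-1)^{i+j}[e_jc_i]
\]
in $B\C^{b,c}$. Define $S'$, $c'_i$ and $\zeta'$ in the same way, with label $n'$ and opposite orientations. The same count vanishes on $\zeta'$, so $\zeta\ne\zeta'$ in $H_1(B\C^{b,c})$.

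Now let $l$ pair each endpoint of $S$ with the corresponding endpoint of $S'$. In $\tCb_{X,N}$ we have morphisms $e_j:(S,l_j)\to S^1$ and $\mathrm{id}\sqcup c'_j:(S,l_j)\to(S\sqcup S',l)$. Terms depending on $j$ alone cancel from the alternating sum, so in $H_1(B\tCb_{X,N})$
\[
\zeta=\sum_{i,j}(-1)^{i+j}[c_i:\emptyset\to(S,l_j)]=\sum_{i,j}(-1)^{i+j}[c_i\sqcup c'_j:\emptyset\to(S\sqcup S',l)] .
\]
By symmetry this is also $\zeta'$.

One may prefer to change the definition so that pairings respect the components of $N$. This replaces $\D$ by the restricted product $\D^N$ of copies of $\D$ indexed by $\pi_0N$. That category is generated by isomorphisms and by the creation or annihilation of a single arc $A$ with some label $\lambda$. The proof of Proposition \ref{invert} applies to these with $Y=Y_\lambda$, the remaining points being carried along unchanged. So if all branes have positive dimension, the classifying space of this variant is, for every $M$ of dimension at least two, the homotopy fibre of a map $\Gamma_{X,N}(M)\to B\D^N$. Proposition \ref{null} does not apply to this map.

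\section{Appendix: The surgery proof}

In this section we prove Theorem \ref{surgery}. As in \cite{GMTW,GRW}, we join each offending component to the top by a tube. In codimension one the tube may be forced to cross other sheets of the manifold, so we operate on a whole stack of sheets at once.

\begin{lemma}\label{standard}
Let $-b<h_1<\dots<h_r<b$. There is a smooth family $Q_s$, $s\in[0,1]$, of hypersurfaces in $D^d\times(-b,b)$, closed as a subset, and a continuous map $q$ from its total space to $Q_0$, with the following properties.
\begin{enumerate}
\item[(i)] $Q_0=D^d\times\{h_1,\dots,h_r\}$, and $Q_s=Q_0$ near the rim $\partial D^d\times(-b,b)$. The map $q$ is the identity near the rim and on $Q_0$. Every orientation of $Q_0$ extends over the family.
\item[(ii)] From every point of $Q_s$ there is a path in $Q_s$ of non-decreasing height that either ends on the rim or has height tending to $b$.
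\item[(iii)] In $Q_1$ there is a path of the second kind from every point.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypersurfaces are rotationally symmetric, and we describe their profiles in the coordinates $(|x|,t)$, with corners rounded. A \emph{cup} between radii $\rho<\rho'$ descends at one radius, turns, and ascends at the other. If $\rho=0$ it starts horizontally on the axis and ascends at $\rho'$. A cup can be slid vertically out of either end of $(-b,b)$. At the top it disappears, and at the bottom it leaves vertical lines.

Choose $1>u_1>\dots>u_r>0$. For $j=1,\dots,r$ in turn, push the part of the $j$th sheet inside radius $u_j$ down and out at the bottom. It passes through the holes in the lower sheets. The $j$th sheet is now horizontal outside radius $u_j$ and descends at that radius.

Next, for $j=r,\dots,1$ in turn, choose positive radii $v'_j<v_j$ smaller than all radii used so far, and make three moves.
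\begin{enumerate}
\item[(a)] Slide a cup between $v_j'$ and $v_j$ in at the top and out at the bottom. The three innermost lines at the bottom are now at $v'_j<v_j<u_j$.
\item[(b)] Slide a cup between $0$ and $v'_j$ in at the bottom and out at the top. This removes the line at $v'_j$.
\item[(c)] Slide a cup between $v_j$ and $u_j$ in at the bottom and up to height $h_j$, where it flattens into the sheet.
\end{enumerate}
The $j$th sheet is now horizontal outside radius $v_j$ and ascends at that radius, through the holes in the higher sheets.

Properties (ii) and (iii) can be read off from the profiles. The pieces belonging to different $j$ never meet, and we let $q$ project the $j$th piece vertically to $D^d\times\{h_j\}$. Direct its profile inwards from the rim, downwards at $u_j$, upwards at $v_j$ and downwards at $v'_j$. This is consistent with all three cups, so either orientation of the $j$th sheet extends.
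\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
We verify (A). Let $W$ be a family over a disc $K$ that lies in $\psi^b$ near $\partial K$. Choose finitely many compact sets $K_i$ whose interiors cover $K$, and levels $a_i$ that are regular over $K_i$, and good over $K_i$ if $K_i$ meets $\partial K$. After rescaling the height, we may assume $|a_i|<1$.

Pulling back along self-embeddings of $\R$ that fix the $a_i$, we may replace $W$ by its part in $M\times(-1,1)$, stretched out to $M\times\R$. So the concordance that we construct need only be a family in the region $|t|<1$. It will be constant near $\partial W$. Hence it preserves the brane condition and any closing, and both inclusions are treated at once.

\emph{Step 1: tubes.} A \emph{tube} at $k$ is an embedding $e:D^m\times[-b,b]\to M\times\R$, for some $b>3$, such that
\begin{itemize}
\item $e$ misses $\partial W_k$, and $e^{-1}(W_k)=D^d\times\{h_1,\dots,h_r\}$ with $|h_j|<b$;
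\item $e$ changes heights by less than $1/2$;
\item if $k\in K_i$, then no $h_j$ equals $a_i$, and $e^{-1}\{t\ge a\}=\{t\ge a\}$ for all $a$ near $a_i$.
\end{itemize}
Its \emph{core} is $e(0\times[-b,b])$. A \emph{system} at $k$ is a finite set of disjoint tubes whose cores meet every component of $W_k\cap\{t\ge a_i\}$ that is contained in $\{t\le2\}$, for all $i$ with $k\in K_i$.

We claim that at each $k$ there is a system whose cores avoid any given finite set of smooth arcs. There are finitely many components to be met, as one sees by cutting at a regular level above $2$. In each, choose a generic interior point, and through it take the graph of a path $[-b,b]\to M$ that is not tangent to $W_k$ there. Here $\pm b$ are chosen regular for $W_k$. Since $m+1\ge3$ and $d\le m$, general position makes these arcs miss each other, the given arcs, $\partial W_k$, and the slices of $W_k$ at $\pm b$ and at the relevant $a_i$. It also makes any further intersections with $W_k$ transverse.

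Give each arc a height-preserving tubular neighbourhood. Near an intersection point, $W_k$ is the graph of a function over a $d$-disc in the normal coordinates. Within a short interval of heights, straighten this disc and shear vertically to make the graph horizontal. A sufficiently thin neighbourhood is then a tube, which proves the claim.

By isotopy extension near the discs $e(D^d\times h_j)$, a system at $k$ extends to a smooth family of tubes over a neighbourhood of $k$. These are systems if the neighbourhood is small. Indeed, we may assume that it meets only those $K_i$ that contain $k$; the components between two regular levels vary by isotopy; and reaching above height $2$ is an open condition.

\emph{Step 2: disjointness.} We construct a finite open cover $\{U_\alpha\}$ of $K$, with a family of systems over a neighbourhood of each $\overline{U_\alpha}$, such that cores with different indices $\alpha,\beta$ are disjoint over $U_\alpha\cap U_\beta$.

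Suppose that the sets chosen so far cover the complement of a compact polyhedron $K'$ of dimension $j$, starting with $K'=K$. By Step 1, each point of $K'$ has a neighbourhood with a family of systems whose cores avoid those already chosen. Subdivide $K'$ so that each closed $j$-simplex lies in one of these neighbourhoods. Add to the cover pairwise disjoint thin open neighbourhoods of the open $j$-simplices. What remains lies in the $(j-1)$-skeleton, and we continue by induction.

Choose functions $\rho_\alpha:K\to[0,1]$ with compact support in $U_\alpha$, such that at every point some $\rho_\alpha$ equals $1$. Shrink the tubes towards their cores so that they are disjoint over the supports.

\emph{Step 3: the surgery.} Define $W_{k,s}$ by replacing, in every tube of index $\alpha$, the discs $Q_0$ by $Q_{s\rho_\alpha(k)}\subseteq D^d\times(-b,b)$. Orient it by Lemma \ref{standard}(i) and pull back the map to $X$ along $q$. The ends of the tubes lie in $|t|>2$, so this is a family in the region $|t|<1$.

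Let $k\in K_i$, and let $a$ lie in a sufficiently short interval about $a_i$, which by compactness can be chosen independently of $k$. Suppose that $s=1$, or that $a_i$ is good over $K_i$. We claim that every point of $W_{k,s}\cap\{t\ge a\}$ can be joined within this set to a point above height $1$.

For a component $F$ of $W_k\cap\{t\ge a\}$, let $F^\circ$ be the complement in $F$ of the interiors of the discs on which we operate. It lies in $W_{k,s}$, and it is connected because $d\ge2$. By Lemma \ref{standard}(ii), every other point can be joined to some $F^\circ$ or to a point above height $2$. So it suffices to consider the sets $F^\circ$.

If $F$ reaches above height $2$, then $F^\circ$ reaches above height $1$, since the height varies by less than $1$ on each disc. When $a_i$ is good this covers every $F$. If $F\subseteq\{t\le2\}$ and $s=1$, then $F$ is met by a tube with $\rho_\alpha(k)=1$, and Lemma \ref{standard}(iii) joins $F^\circ$ to the top of that tube. This proves the claim.

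It follows that, in these cases, $W_{k,s}\cap\{a\le t<1\}$ has no compact component for any $a$ in the interval. By Sard's theorem some such $a$ is regular, locally in $(k,s)$. So the concordance lies in $\psi^b$ near $\partial K$ for all $s$, and over all of $K$ for $s=1$.
\end{proof}

\end{document}
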